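\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathsf e}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\numberwithin{equation}{section}
\setlist{leftmargin=*,itemsep=2pt,topsep=2pt}
\allowdisplaybreaks

\begin{document}

\title{The Hadamard Formula for Equilibrium Envelopes:\\ Arbitrary Deformations and Optimal Regularity}
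\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n$, let $U_t\subset X$ be a moving domain, and let $e(t)$ be the Monge--Amp\`ere energy of the equilibrium envelope $u_t$ of $X\setminus U_t$. For parallel deformations of a strongly pseudoconvex $C^{3,1}$ domain, Z.~Li showed that $e\in C^{1,1/2}$ and found a Hadamard formula for $e'$. We prove the formula
\[
e'(t)=\frac1{n+1}\int_{\partial U_t}v_t\,(\partial_{\nu_t}u_t)^2\,d\sigma_t^{\mathrm{tot}}
\]
for every $C^2$ family of domains, with arbitrary normal velocity $v_t$ and no condition on the Levi form. For $C^{3,1}$ families we prove that $e\in C^{2,1}$. This is optimal: in every dimension $n\ge2$ there is a smooth strongly pseudoconvex parallel family for which $e'''(0)$ does not exist.

The main estimate says that the boundary slope of $u_t$ is semiconcave in space and time. It also gives $C^{1,1}$ regularity of $u_t$ up to the boundary without pseudoconvexity. Conservation of Monge--Amp\`ere mass turns this one-sided estimate into a two-sided bound for $e'''$.
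\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 32W20; Secondary 32U15, 35J70, 49Q10.

\smallskip
\noindent\textbf{Key words and phrases.} equilibrium envelope; Hadamard formula; degenerate complex Monge--Amp\`ere equation; boundary estimate; semiconcavity.

\section{Introduction and the main results}\label{sec:intro}

\subsection{Moving envelopes and Hadamard's formula}

Hadamard's classical formula expresses the first variation of a Dirichlet energy as a boundary integral of the normal velocity times the squared normal derivative \cite{HP}. The corresponding quantity in pluripotential theory is the energy at equilibrium of a weighted compact set. Berman and Boucksom \cite{BB} proved that it is differentiable with respect to the weight.

Li \cite{Li} recently varied the set instead. In that work the complement of the set is strongly pseudoconvex with $C^{3,1}$ boundary, and it moves with unit normal speed. The conclusion is that the energy is $C^{1,1/2}$ and that its derivative is a Hadamard integral against an explicit boundary measure. Here we remove the restrictions on the domain and on the motion, and we determine the optimal regularity of the energy.

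\subsection{Degenerate boundary estimates}

In the moving domain the envelope solves a homogeneous complex Monge--Amp\`ere equation, so the difficulty is a boundary estimate for a degenerate equation. The nondegenerate problem is solvable whenever there is a subsolution \cite{CKNS,GL}. In the degenerate case the double normal derivative has been bounded under concavity conditions on the boundary \cite{Bou,Yuan}. On strongly pseudoconvex domains in $\mathbb C^n$ it was bounded by Krylov \cite{Kr}. Dinew and Sroka \cite{DS} gave an analytic proof of Krylov's theorem, following \cite{ITW}, and Li \cite{Li} adapted it to K\"ahler manifolds. For domains in $\mathbb C^n$, an estimate without pseudoconvexity is stated in the preprint \cite{DP}. However, the later paper \cite{DS} regards an analytic proof as previously open even for strongly pseudoconvex domains, and we make no use of \cite{DP}.

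Our argument owes its framework to these works. From Krylov we take the maximum principle on a bundle of directions, in which the direction is allowed to vary with the point. From \cite[Appendix~A]{Li} we take a gradient correction of the Hessian and the scheme of playing a collar estimate against an interior one. The new ingredient is a logarithmic barrier built from the solution itself. The direction is transported so that the complex Hessian of the defining function cancels exactly, and therefore no sign is needed for it. The same barrier controls derivatives in the deformation parameter.

\subsection{Setting}

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, with metric $g_0$ and complex structure $J$. As in \cite{Li}, put $V=\int_X\omega_0^n$, $\dc=\frac i2(\bar\partial-\partial)$ and $\omega_u=\omega_0+\ddc u$.

\begin{definition}
Let $I_0$ be an open interval. A \emph{$C^2$ family} is a family $U_t=\{\rho_t<0\}$, $t\in I_0$, where $\rho\in C^2(X\times I_0)$, the set $\Sigma_t=\{\rho_t=0\}$ is nonempty, and $d\rho_t\ne0$ on $\Sigma_t$. Families of class $C^{k,\kappa}$ are defined in the same way. H\"older and Lipschitz conditions are always local in $t$.
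\end{definition}

Let $\nu_t$ be the outward unit normal and $v_t=-\partial_t\rho_t/|d\rho_t|$ the normal velocity. The envelope and its energy are
\[
u_t=\sup\{\varphi\in\PSH(X,\omega_0):\varphi\le0\text{ on }X\setminus U_t\}^*,\qquad e(t)=E(u_t),
\]
where
\begin{equation}\label{eq:E}
E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega_0^{n-j}=\frac1V\int_0^1\!\!\int_Xu\,\omega_{\lambda u}^n\,d\lambda .
\end{equation}
Let $q_t=-\partial_{\nu_t}u_t$ be the slope from inside $U_t$; its existence is part of Theorem~\ref{thm:slope}. On $\Sigma_t$, oriented as the boundary of $U_t$, set
\begin{gather*}
\theta_t=\frac{\dc\rho_t}{|d\rho_t|}\Big|_{\Sigma_t},\qquad \alpha_t=\omega_0|_{\Sigma_t},\qquad A_t=\alpha_t-q_t\,d\theta_t,\\
d\sigma_t^{\mathrm{tot}}=\frac1V\,\theta_t\wedge\sum_{p=0}^{n-1}(p+1)A_t^p\wedge\alpha_t^{n-1-p}.
\end{gather*}
The parallel family of a $C^{3,1}$ domain is a $C^{3,1}$ family with $v_t=1$ \cite[Proposition~2.1]{Li}. In the strongly pseudoconvex case $d\sigma_t^{\mathrm{tot}}$ is Li's total flux trace, by \cite[\S4.4]{Li}.

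\subsection{Main results}

The first theorem contains the analytic work. A function is \emph{semiconcave} if its Hessian in local coordinates is locally bounded above.

\begin{mainresult}[Regularity of the boundary slope]\label{thm:slope}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a $C^2$ family, $u_t/|\rho_t|$ extends to a positive continuous function on $\{(x,t):x\in\overline{U_t}\}$. In particular $q$ is a positive continuous function on $\{\rho=0\}\subset X\times I_0$.
\item For a $C^{3,1}$ family, $q$ is locally Lipschitz and semiconcave on $\{\rho=0\}$, and $\|u_t\|_{C^{1,1}(\overline{U_t})}$ is locally bounded in $t$.
\end{enumerate}
\end{mainresult}

\begin{mainresult}[Hadamard formula]\label{thm:hadamard}
For every $C^2$ family, $d\sigma_t^{\mathrm{tot}}$ is a positive measure, $e\in C^1(I_0)$, and
\begin{equation}\label{eq:hadamard}
e'(t)=\frac1{n+1}\int_{\Sigma_t}v_t\,q_t^2\,d\sigma_t^{\mathrm{tot}}.
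\end{equation}
If the family is $C^{2,\kappa}$ with $0<\kappa\le1$, then $e\in C^{1,\kappa}(I_0)$.
\end{mainresult}

\begin{mainresult}[Regularity of the energy]\label{thm:C21}
For every $C^{3,1}$ family, $e\in C^{2,1}(I_0)$.
\end{mainresult}

In particular, the class $C^{1,1/2}$ in \cite{Li} improves to $C^{2,1}$ under weaker hypotheses. The slope $q_t$ itself need not be differentiable in $t$ (Example~1). The extra derivative of $e$ appears because the weight $\theta_t\wedge A_t^{n-1}$ vanishes almost everywhere on the set where $q$ has a corner in $t$ (Remark~\ref{rem:second}). No further gain is possible, even in Li's setting.

\begin{mainresult}[Sharpness]\label{thm:sharp}
For every $n\ge2$ there are a compact K\"ahler manifold of dimension $n$ and a smooth strongly pseudoconvex domain in it whose parallel family satisfies
\[
e(t)=e_*(t)+c|t|^3+O(t^4),\qquad e_*\in C^\infty,\quad c>0 .
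\]
Thus $e'''(0)$ does not exist.
\end{mainresult}

Theorem~\ref{thm:sharp} concerns the conclusion of Theorem~\ref{thm:C21}. We do not claim that the hypothesis $C^{3,1}$ is the weakest possible.

\paragraph{Organization.} Section~\ref{sec:prelim} sets up coordinates, approximants and the linearized operator. Section~\ref{sec:estimates} proves Theorem~\ref{thm:slope}. Section~\ref{sec:energy} proves Theorems~\ref{thm:hadamard} and~\ref{thm:C21} and ends with two examples, the second of which gives Theorem~\ref{thm:sharp}. The proof of the main second order estimate is in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Collar coordinates}

All statements are local in $t$. Fix $t_0$ and a smooth function $\rho_*$ that is $C^1$-close to $\rho_{t_0}$, and put $\Sigma=\{\rho_*=0\}$. The normalized gradient flow of $\rho_*$ gives coordinates $(y,s)\in\Sigma\times[-3s_0,3s_0]$ on the collar $\{|\rho_*|\le3s_0\}$, with $s=\rho_*$. For $t$ in a compact interval $I$ around $t_0$, we can arrange that $\Sigma_t=\{s=f_t(y)\}$ with $|f_t|<s_0/4$. The function $f$ on $\Sigma\times I$ is as regular as $\rho$.

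Choose $\chi\in C_c^\infty((-3s_0,3s_0))$ with $0\le\chi\le1$, $|\chi'|\le2/s_0$, and $\chi=1$ on $[-2s_0,2s_0]$. For a fixed large $C_0$ consider the convex set
\[
\cF=\{f\in C^2(\Sigma):|f|\le s_0/4,\ \|f\|_{C^2}\le C_0\}.
\]
For $f\in\cF$ put
\[
r_f=\chi(s)f(y)-\rho_*,\qquad U_f=\{r_f>0\},\qquad N=-\chi(s)\partial_s .
\]
Then $U_t=U_{f_t}$ and $-\partial_sr_f\ge\frac12$ on the collar. On $\{|r_f|\le s_0\}$ we have $r_f=f-s$ and $Nr_f=1$. For a function $\varphi$ on $\overline{U_f}$ we write $\widetilde\varphi(y,r)=\varphi(y,f(y)-r)$, $0\le r\le s_0$. Unless stated otherwise, the constants $c,C>0$ depend only on $(X,\omega_0)$, the collar and $C_0$.

\subsection{Envelopes and approximants}

Let $u_f$ be the envelope associated with $U_f$. For smooth $f\in\cF$ and $0<\delta\le2^{-n}$, consider
\begin{equation}\label{eq:MA}
\omega_u^n=\delta\,\omega_0^n,\quad\omega_u>0\quad\text{on }\overline{U_f},\qquad u=0\quad\text{on }\partial U_f .
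\end{equation}
We quote two facts, which for $n=1$ belong to linear theory.
\begin{enumerate}[label=\textbf{(E\arabic*)}]
\item Since $0$ is a subsolution, \eqref{eq:MA} has a unique solution $u_{f,\delta}\in C^\infty(\overline{U_f})$. No condition on the Levi form is needed \cite[Theorem~1.1]{GL}.
\item The gradient of $u_{f,\delta}$ is bounded in terms of $(X,\omega_0)$, $\sup|u_{f,\delta}|$ and $\sup_{\partial U_f}|du_{f,\delta}|$, uniformly in $\delta$ \cite[Proposition~3.1]{GL}; see also \cite{Bl}.
\end{enumerate}
We also use two standard consequences of the monotonicity and concavity of $E$ \cite[\S4]{BB}. For bounded $\omega_0$-psh functions,
\begin{equation}\label{eq:Eprop}
|E(u)-E(u')|\le\|u-u'\|_\infty,\qquad E(u)-E(u')\le\frac1V\int_X(u-u')\,\omega_{u'}^n .
\end{equation}

The next lemma is essentially contained in \cite[\S3]{Li}. We include the proof, since pseudoconvexity is assumed there.

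\begin{lemma}\label{lem:low}
For $f,f'\in\cF$ we have $c\,(r_f)_+\le u_f\le C(r_f)_+$ and $\|u_f-u_{f'}\|_\infty\le C\|f-f'\|_\infty$. If $f$ is smooth, then on $\overline{U_f}$
\[
u_{f,\delta}\ge c\,r_f,\qquad(1-\delta^{1/n})u_f\le u_{f,\delta}\le u_f,\qquad|du_{f,\delta}|\le C .
\]
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be a competitor for $u_f$. It vanishes on the fixed open set $\{\rho_*>s_0\}$, so $\varphi\le C$ by the $L^1$ bound for sup-normalized $\omega_0$-psh functions. Also $\tr_{\omega_0}\ddc\varphi\ge-n$. Comparison on $\{0<r_f<s_0\}$ with $C(1-e^{-Kr_f})$, where first $K$ and then $C$ is large, gives $u_f\le C(r_f)_+$. Hence $u_{f'}-C\|f-f'\|_\infty$ is a competitor for $u_f$, which gives the stability estimate.

For small $c$ we have $\omega_0+c\,\ddc r_f\ge\frac12\omega_0$. Thus $c\,(r_f)_+$ is a competitor for $u_f$, and $c\,r_f$ is a subsolution of \eqref{eq:MA}. The extension of $u_{f,\delta}$ by zero is also a competitor. Let $\delta^{1/n}<a<1$. At a positive maximum of $(1-a)u_f-u_{f,\delta}$ we would have $\omega_{u_{f,\delta}}\ge a\omega_0$, contradicting \eqref{eq:MA}. Finally, $0\le u_{f,\delta}\le Cr_f$ bounds the gradient on the boundary, and (E2) applies.
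\end{proof}

\subsection{The linearized operator}\label{sec:linear}

Let $t\mapsto f_t\in\cF$ be smooth jointly in $(y,t)$, with $|\dot f|\le C$; a dot denotes $\partial_t$. Put $r(x,t)=r_{f_t}(x)$ and $u(x,t)=u_{f_t,\delta}(x)$. By the implicit function theorem, $u$ and $h=u/r$ are smooth on $\{r\ge0\}$.

We fix $t$ and write $U=U_{f_t}$. From now on $du$, $dr$ and their Hessians include the $t$-direction, and they act on vectors $\xi=(\eta,\tau)\in T_xX\oplus\R$. The spatial differential is $d_x$. We use holomorphic normal coordinates $z$ of a fixed small radius, scaled so that $g_0$ is Euclidean at the centre. The letter $D$ denotes coordinate derivatives, and $\nabla$ is the connection of the product metric on $X\times\R$.

Define
\[
L\varphi=\frac{\tr_{\omega_u}\ddc\varphi}{\tr_{\omega_u}\omega_0}.
\]
By the arithmetic--geometric mean inequality, $\tr_{\omega_u}\omega_0\ge n\delta^{-1/n}\ge2n$. Therefore
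\begin{equation}\label{eq:Lu}
Lu=\frac n{\tr_{\omega_u}\omega_0}-1\le-\frac12 .
\end{equation}
Diagonalizing $\omega_u$ at a point gives vectors $\ee_1,\dots,\ee_{2n}\in T_xX$ with $\ee_{n+k}=J\ee_k$ for $k\le n$, such that
\[
L\varphi=\sum_kD^2\varphi(\ee_k,\ee_k),\qquad\sum_k|\ee_k|^2=1 .
\]
For a covector or a linear map $\gamma$, put $|\gamma|_L^2=\sum_k|\gamma(\ee_k)|^2\le|\gamma|^2$.

\begin{lemma}[Differentiated equation]\label{lem:diff}
Let $\xi(z)=(\eta_0+Pz,\tau)$, where $P$ is complex linear and $\tau$ is constant. At $z=0$,
\[
|L(du(\xi))|\le C(|\eta_0|+|P|),\qquad L(D^2u(\xi,\xi))\ge-C(|\eta_0|+|P|)^2 .
\]
The same holds at any other point of the chart, after translating the origin.
\end{lemma}

\begin{proof}
Write $\omega_0=\ddc\Phi$. Let $H_\epsilon$ be the complex Hessian at $0$ of $z\mapsto(u+\Phi)((z,t)+\epsilon\xi(z))$. By \eqref{eq:MA},
\[
\log\det H_\epsilon=\log\delta+\log\det(\Phi_{j\bar k})(\epsilon\eta_0)+2\log|\det(\mathrm{Id}+\epsilon P)| .
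\]
At $\epsilon=0$ we have $\tr(H^{-1}H')=(\log\det H)'$ and $\tr(H^{-1}H'')\ge(\log\det H)''$. Divide by $\tr_{\omega_u}\omega_0\ge1$. This gives the two inequalities for $u+\Phi$. The contribution of $\Phi$ has the same size, because $\sum|\ee_k|^2=1$.
\end{proof}

Taking $P=0$ shows that $L\dot u=0$ and that $L$ of each spatial first derivative of $u$ is bounded. On $\partial U$ we have $\dot u=h\dot f$, so $|du|\le C$ on $\overline U$. Consequently every local section $Z$ of $TX\oplus\R$ satisfies
\begin{equation}\label{eq:LZ}
L(du(Z))=2\sum_kD^2u(\ee_k,D_{\ee_k}Z)+O(|Z|+|LZ|),
\end{equation}
where $LZ$ is taken componentwise. Taking $\eta_0=0$ gives
\begin{equation}\label{eq:P}
\Big|\sum_kD^2u(\ee_k,P\ee_k)\Big|\le C|P|\qquad\text{for complex linear }P .
\end{equation}
The following lemma is a form of the device used for the tangential--normal estimate in \cite{CKNS}.

\begin{lemma}\label{lem:linear}
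Let $\mathcal T$ be $T_xX$ or $T_xX\oplus\R$. Let $\ell$ be a linear form on $\mathcal T$ with $|\ell|\le C$, whose restriction to $T_xX$ has norm at least $c$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each real covector $\gamma$ on $T_xX$ there is a complex linear $P_\gamma:T_xX\to T_xX$ with $\ell\circ P_\gamma=\gamma$, $|P_\gamma|\le C|\gamma|$ and $|P_\gamma|_L\le C|\gamma|_L$.
\item Let $\cG_\ell^2=\sum_k\big|D^2u(\ee_k,\cdot)|_{\ker\ell}\big|^2$. For every real linear map $S:T_xX\to\mathcal T$,
\[
\Big|\sum_kD^2u(\ee_k,S\ee_k)\Big|\le C|S|(1+\cG_\ell).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a bounded $\nu\in T_xX$ with $\ell(\nu)=1$ and $\ell(J\nu)=0$. Put $P_\gamma\zeta=\gamma(\zeta)\nu-\gamma(J\zeta)J\nu$. This proves (a), since $J$ permutes the $\ee_k$ up to sign. In (b), the map $S-P_{\ell\circ S}$ takes values in $\ker\ell$. Apply Cauchy--Schwarz to it, and \eqref{eq:P} to $P_{\ell\circ S}$.
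\end{proof}

\section{Uniform estimates on moving domains}\label{sec:estimates}

\subsection{Stability of the slope}

\begin{proposition}\label{prop:stab}
For $f\in\cF$, the quotient $h_f=u_f/r_f$ extends continuously to $\overline{U_f}$. There is $r_0>0$ such that
\[
|\widetilde h_f-\widetilde h_{f'}|\le C\|f-f'\|_{C^2}\quad\text{on }\Sigma\times[0,r_0]\qquad(f,f'\in\cF).
\]
\end{proposition}

\begin{proof}
First let $f\ne f'$ be smooth. Join them by a segment $f_t$, parametrized so that $\|\dot f\|_{C^2}=1$, and use the notation of \S\ref{sec:linear}. The function $w=\dot u+\dot f\,\partial_su$ vanishes on $\partial U$, and $\widetilde w=\partial_t\widetilde u$.

Take a chart $B$ centred at $x_0\in\partial U$. Let $\ell$ be the constant form $d_xr(x_0)$. Extend an orthonormal basis of $\ker\ell\subset T_{x_0}X$ to constant fields $Y_j$, and put $G_0=\sum_j(Y_ju)^2$. By \eqref{eq:LZ} and Lemma~\ref{lem:linear},
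\[
|Lw|\le C(1+\cG_\ell),\qquad LG_0\ge c\,\cG_\ell^2-C .
\]
So $L(\pm w+G_0)\ge-C$. On $\partial U\cap B$ we have $Y_ju=h\,Y_jr=O(|z|)$. Hence $\pm w+G_0\le C|z|^2$ on the whole boundary of $U\cap B$. By \eqref{eq:Lu} and the maximum principle,
\[
|w|\le C|z|^2+C'u\quad\text{in }U\cap B .
\]
Along the $s$-line through $x_0$ we have $|z|\le Cr$. Thus $|\partial_t\widetilde u|\le Cr$ for $r\le r_0$. Integration in $t$ gives the asserted inequality for the quotients $u_{f,\delta}/r_f$ and $u_{f',\delta}/r_{f'}$.

By Lemma~\ref{lem:low},
\begin{equation}\label{eq:hdelta}
|u_{f,\delta}/r_f-h_f|\le C\delta^{1/n}.
\end{equation}
This proves the proposition for smooth $f,f'$. In general, choose smooth $f_j\in\cF$ converging to $f$ in $C^2$. Then $u_{f_j}\to u_f$ uniformly, and $\widetilde h_{f_j}$ is uniformly Cauchy on $\Sigma\times[0,r_0]$. Its limit is the required extension, and the inequality passes to the limit.
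\end{proof}

Together with Lemma~\ref{lem:low}, this proves Theorem~\ref{thm:slope}(i). The slope is $q_t=h_{f_t}|d_xr_{f_t}|$.

\subsection{The corrected Hessian}\label{sec:hessian}

We return to a smooth path $f_t$ and its approximant $u$. In the rest of this section and in Appendix~\ref{app}, constants may also depend on $\|f\|_{C^4(\Sigma\times I)}$. They never depend on $\delta$.

Fix finitely many smooth sections $Z_j$ that span $TX\oplus\R$ at every point of $X$. Put
\[
T_j=Z_j-dr(Z_j)N,\qquad\pi_j=du(T_j),\qquad G=\sum_j\pi_j^2,\qquad\cG^2=\sum_j|d_x\pi_j|_L^2 .
\]
On $\partial U$ we have $du=h\,dr$ and $dr(T_j)=0$, so $\pi_j=0$ there.

\begin{lemma}\label{lem:G}
At every point of $U$, for every real linear $S:T_xX\to T_xX\oplus\R$ and every $\zeta\in T_xX\oplus\R$,
\begin{gather}
\Big|\sum_kD^2u(\ee_k,S\ee_k)\Big|\le C|S|(1+\cG),\qquad LG\ge\cG^2-C,\label{eq:G}\\
|du(\zeta)-(Nu)\,dr(\zeta)|\le Cr|\zeta| .\label{eq:pi}
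\end{gather}
\end{lemma}

\begin{proof}
We have $d\pi_j(\ee_k)=D^2u(\ee_k,T_j)+O(|\ee_k|)$. In the collar take $\ell=dr$. A unit vector of $\ker\ell$ equals $\sum c_jZ_j=\sum c_jT_j$ with bounded $c_j$, so $\cG_\ell\le C(1+\cG)$. Outside the collar $T_j=Z_j$, and the same bound holds for any $\ell$. Lemma~\ref{lem:linear} gives the first inequality.

By \eqref{eq:LZ} it follows that $|L\pi_j|\le C(1+\cG)$. Hence $LG\ge2\cG^2-C(1+\cG)\ge\cG^2-C$. For large $C$, the function $\pm\pi_j+G-Cu$ is therefore $L$-subharmonic, and it vanishes on $\partial U$. So $|\pi_j|\le Cu$, which gives \eqref{eq:pi}.
\end{proof}

Define a quadratic form on $T_xX\oplus\R$ and the positive part of its top eigenvalue by
\[
W(\xi)=\nabla^2u(\xi,\xi)-(Nu)\nabla^2r(\xi,\xi)+G|\xi|^2,\qquad M(x)=\max_{|\xi|=1}W(\xi)_+ .
\]
Since $u=hr$,
\begin{equation}\label{eq:Wbdry}
W(\xi)=2\,dh(\xi)\,dr(\xi)\quad\text{on }\partial U .
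\end{equation}

\begin{proposition}[Second order estimate]\label{prop:key}
There are constants $R,C>0$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sup_{\{r\ge a\}}M\le C(1+\sup_{\{r=a\}}M)$ for every $0\le a\le R$;
\item $W(\xi)\le Cr|\xi|^2$ at points with $0<r\le R$, for all $\xi$ with $dr(\xi)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof outline]
The full proof is in Appendix~\ref{app}. Both parts come from the maximum principle for the quotient of $W$ by a positive quadratic form. Near the boundary this form is comparable to $r|\xi|^2+dr(\xi)^2/\log(1+r/\beta)$. When $\beta$ is small, the resulting collar estimate absorbs the interior supremum of $M$.
\end{proof}

\subsection{Semiconcavity and the Hessian bound}

\begin{proposition}\label{prop:semi}
In the charts of a fixed atlas of $\Sigma\times I$, the boundary value $h(y,t)=\widetilde h(y,0,t)$ satisfies
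\[
|Dh|\le C,\qquad D^2h\le C\,\mathrm{Id}.
\]
Moreover, the spatial Hessian of $u$ is bounded by $C$ on $\overline U$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. Semiconcavity.}
Let $(y(\epsilon),t(\epsilon))$ be a unit speed line in a chart, and fix $0<a\le R$. The curve $\epsilon\mapsto(y,f_t(y)-a,t)$ lies in $\{r=a\}$. Its velocity $\xi$ and covariant acceleration $\zeta$ are bounded, and they satisfy $dr(\xi)=0$ and $\nabla^2r(\xi,\xi)=-dr(\zeta)$. By \eqref{eq:pi} and Proposition~\ref{prop:key}(b), along this curve
\[
\Big|\frac{du}{d\epsilon}\Big|\le Ca,\qquad\frac{d^2u}{d\epsilon^2}=W(\xi)-G|\xi|^2+du(\zeta)-(Nu)\,dr(\zeta)\le Ca .
\]
Divide by $a$ and let $a\downarrow0$.

\smallskip
\noindent\textbf{Step 2. The double normal derivative.}
Take a chart $B$ centred at $x_0\in\partial U$, and let $N_0$ be the constant field $N(x_0)$. On $\partial U\cap B$ we have $N_0u=h\,N_0r$, where $N_0r$ is positive and bounded in $C^2$. By Step~1 there is an affine function $l(z)$ with bounded coefficients such that $N_0u\le l+C|z|^2$ on $\partial U\cap B$, with equality at $0$. After increasing $C$, this holds on the whole boundary of $U\cap B$. Since $L(N_0u)$ is bounded, \eqref{eq:Lu} gives
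\[
N_0u\le l+C|z|^2+C'u\quad\text{in }U\cap B .
\]
Differentiating at $0$ in the inward direction $N_0$ yields $D^2u(N_0,N_0)\le C$. Hence $Nh\le C$ on $\partial U$.

\smallskip
\noindent\textbf{Step 3. The global bound.}
On $\partial U$ write $\xi=\xi'+dr(\xi)N$ with $dr(\xi')=0$. Then \eqref{eq:Wbdry} and Steps 1--2 give $M\le C$ on $\partial U$. Proposition~\ref{prop:key}(a) with $a=0$ gives $\nabla^2u\le Cg_0$ in spatial directions. The lower bound follows from $\nabla^2u(\eta,\eta)+\nabla^2u(J\eta,J\eta)\ge-2|\eta|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}(ii)]
Mollify $f\in C^{3,1}(\Sigma\times I)$, shrinking $I$ slightly. The mollifications converge in $C^2$ and are bounded in $C^4$. Apply Proposition~\ref{prop:semi} to each of them, let $\delta\downarrow0$, and then remove the mollification. The envelopes converge uniformly by Lemma~\ref{lem:low}. The boundary values of $h$ converge uniformly by \eqref{eq:hdelta} and Proposition~\ref{prop:stab}. So all the bounds pass to the limit. Finally, $q=h|d_xr|$, and the factor $|d_xr|$ is positive and of class $C^{2,1}$.
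\end{proof}

\section{Variation of the energy}\label{sec:energy}

\subsection{Flux identities}

In this subsection and the next we use the defining function $\rho=-r$. Fix a smooth positive measure $dy$ on $\Sigma$. Identifying $\Sigma_t$ with $\Sigma$ through $y$, define $m$ by
\[
n\,\dc\rho_t\wedge(\omega_0-\lambda\,\ddc\rho_t)^{n-1}\big|_{\Sigma_t}=m(y,t,\lambda)\,dy .
\]
Then $m$ is a polynomial in $\lambda$. Its coefficients are smooth functions of $y$ and of the $2$-jet of $f_t$ at $y$. For a function $h(y,t)$ put
\[
F_0(t)=\int_\Sigma\int_0^{h}m(y,t,\lambda)\,d\lambda\,dy,\qquad F_1(t)=\int_\Sigma\dot f\int_0^{h}\lambda\,m(y,t,\lambda)\,d\lambda\,dy .
\]

\begin{lemma}\label{lem:flux}
Let $f_t$ be a smooth path and $u$ its approximant, extended by zero. Let $h$ be the boundary value of $u/r$. Then $m(y,t,h)\ge0$, and
\begin{equation}\label{eq:flux}
F_0(t)=(1-\delta)\int_{U_t}\omega_0^n,\qquad V\frac d{dt}E(u)=F_1(t)+\delta\int_{U_t}\dot u\,\omega_0^n .
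\end{equation}
\end{lemma}

\begin{proof}
Since $u=-h\rho$, the following identities hold after pullback to $\Sigma_t$:
\[
\dot u=h\dot f,\qquad\dc u=-h\,\dc\rho,\qquad n\,\dc\rho\wedge\omega_{\lambda u}^{n-1}=m(y,t,\lambda h)\,dy .
\]
The case $\lambda=1$ and $\omega_u>0$ give $m(y,t,h)\ge0$. By Stokes' theorem,
\[
\int_{U_t}(\omega_u^n-\omega_0^n)=n\int_0^1\!\!\int_{\Sigma_t}\dc u\wedge\omega_{\lambda u}^{n-1}\,d\lambda=-F_0(t).
\]
This is the first identity.

Next let $\varphi$ be any smooth family of functions vanishing on $\Sigma_t$. Green's formula gives
\begin{align*}
\frac d{dt}\int_{U_t}\varphi\,\omega_{\lambda\varphi}^n&=\int_{U_t}\big(\dot\varphi\,\omega_{\lambda\varphi}^n+n\lambda\,\varphi\,\ddc\dot\varphi\wedge\omega_{\lambda\varphi}^{n-1}\big)\\
&=\frac d{d\lambda}\Big(\lambda\int_{U_t}\dot\varphi\,\omega_{\lambda\varphi}^n\Big)-n\lambda\int_{\Sigma_t}\dot\varphi\,\dc\varphi\wedge\omega_{\lambda\varphi}^{n-1}.
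\end{align*}
Hence
\begin{equation}\label{eq:green}
\frac d{dt}\int_0^1\!\!\int_{U_t}\varphi\,\omega_{\lambda\varphi}^n\,d\lambda=\int_{U_t}\dot\varphi\,\omega_\varphi^n-n\int_0^1\lambda\int_{\Sigma_t}\dot\varphi\,\dc\varphi\wedge\omega_{\lambda\varphi}^{n-1}\,d\lambda .
\end{equation}
Take $\varphi=u$. It vanishes outside $U_t$, so by \eqref{eq:E} the left side is $V\frac d{dt}E(u)$. The boundary term equals $F_1(t)$.
\end{proof}

\subsection{The Hadamard formula and the third derivative}

\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
Approximate $f$ in $C^2(\Sigma\times I)$ by smooth functions, and integrate the second identity of \eqref{eq:flux} in $t$. Let $\delta\downarrow0$, using $|\dot u|\le C$, and then pass to the limit in $f$. The energies converge by \eqref{eq:Eprop} and Lemma~\ref{lem:low}. The functions $F_1$ converge uniformly by \eqref{eq:hdelta} and Proposition~\ref{prop:stab}. We obtain
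\begin{equation}\label{eq:eF}
V\big(e(t)-e(t')\big)=\int_{t'}^tF_1 ,
\end{equation}
where $F_1$ is now formed with the boundary value of $h_{f_t}$. Proposition~\ref{prop:stab} also gives
\[
|F_1(t)-F_1(t')|\le C\big(\|f_t-f_{t'}\|_{C^2}+\|\dot f_t-\dot f_{t'}\|_\infty\big).
\]
So $e\in C^1$, and $e\in C^{1,\kappa}$ for a $C^{2,\kappa}$ family.

It remains to identify $F_1$. On $\Sigma_t$ we have $v=\dot f/|d\rho_t|$, $q=h|d\rho_t|$, and $\theta\wedge(d\theta)^j=|d\rho_t|^{-j-1}\dc\rho\wedge(\ddc\rho)^j$. Therefore
\[
F_1=n\int_{\Sigma_t}v\,q^2\int_0^1\lambda\,\theta\wedge\big((1-\lambda)\alpha+\lambda A\big)^{n-1}d\lambda .
\]
Since $n\binom{n-1}p\int_0^1\lambda^{p+1}(1-\lambda)^{n-1-p}d\lambda=\frac{p+1}{n+1}$, this is \eqref{eq:hadamard}. For the approximants, $A$ agrees with $\omega_u$ on the complex tangent space of the boundary. So $A_t$ is semipositive there, and $d\sigma_t^{\mathrm{tot}}$ is positive.
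\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C21}]
Consider a smooth path with bounded $C^4$ norm, and its approximant. The coefficients of $m$, the function $\dot f$ and the volume of $U_t$ all have two bounded $t$-derivatives. By Proposition~\ref{prop:semi}, $|\dot h|\le C$ and $\ddot h\le C$. Writing $m(h)=m(y,t,h(y,t))$, we get
\[
F_0''=\int_\Sigma m(h)\,\ddot h\,dy+O(1),\qquad F_1''=\int_\Sigma\dot f\,h\,m(h)\,\ddot h\,dy+O(1).
\]
The first identity of \eqref{eq:flux} shows that $F_0''=O(1)$. Since $0\le m(h)\le C$ and $|\ddot h|\le2C-\ddot h$, it follows that
\[
\int_\Sigma m(h)\,|\ddot h|\,dy\le C .
\]
Hence $|F_1''|\le C$, uniformly in $\delta$.

For a $C^{3,1}$ family, apply this to mollifications of $f$. The function $F_1$ in \eqref{eq:eF} is then a uniform limit of functions with uniformly bounded second derivatives. So $e'=F_1/V\in C^{1,1}$.
\end{proof}

\begin{remark}[Second variation]\label{rem:second}
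For a $C^{3,1}$ family, semiconcavity gives bounded one-sided derivatives $\partial_t^+h\le\partial_t^-h$ at every $(y,t)$. In the limit, \eqref{eq:flux} reads $F_0(t)=\int_{U_t}\omega_0^n$. Differentiating from both sides gives
\[
\int_\Sigma m(h)\,(\partial_t^-h-\partial_t^+h)\,dy=0 .
\]
Thus, for every $t$, the two derivatives agree almost everywhere with respect to $\theta_t\wedge A_t^{n-1}$. In particular $e''(t)$ is obtained by differentiating $F_1/V$ under the integral sign, using either of them.
\end{remark}

\subsection{Examples}

In both examples $n\ge2$, and $X$ is a complex torus containing the ball $B_3\subset\mathbb C^n$ of radius $3$. We write $\omega_e=\ddc|z|^2$. We shall use the following comparison. Let $w$ be smooth on $\overline{U_t}$ and zero on $\Sigma_t$. If $w\ge0$ and $\omega_w\ge0$, then $w\le u_t$, since its extension by zero is a competitor. If $\omega_w$ has a negative eigenvalue at every point, then $u_t\le w$, since $u_t-w$ has no interior maximum.

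\subsubsection*{Example 1: Ellipsoids}

Let $\omega_0=\omega_e$ and $\rho_t=\sum a_j(t)|z_j|^2-1$, with $a_j>1/4$. The comparison above gives $u_t=-\rho_t/\max_ja_j$. By \eqref{eq:E},
\[
e(t)=\frac{(2\pi)^n}{(n+1)V\prod_ja_j}\int_0^{1/\max_ja_j}\prod_j(1-\lambda a_j)\,d\lambda .
\]
Take $a_1=1+t$, $a_2=1-t$, and $a_j=\frac12$ for $j\ge3$. Then $u_t/|\rho_t|=1/(1+|t|)$, which has a concave corner. The integrand vanishes at both points $\lambda=1/(1\pm t)$, and its integral between them has exact order $t^3$. So $e$ is $C^{2,1}$ but has no third derivative at $0$, although all the data are real analytic.

\subsubsection*{Example 2: A parallel family}

We prove Theorem~\ref{thm:sharp} by changing the metric so that a family of ellipsoids becomes parallel to first order. Write $z=(z_1,z_2,z')$. For small $\epsilon>0$ put
\[
\varrho=|z_1|^2+|z_2|^2+(1-\epsilon)|z'|^2-1,\qquad Q=|z_1|^2-|z_2|^2,\qquad U=\{\varrho<0\}.
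\]
Choose a cutoff $\chi_0$ supported in $\{\frac12<|z|<2\}$ and equal to $1$ near the unit sphere. Set
\[
k=\frac{\chi_0}2\Big((1-\epsilon Q)^{-2}-\frac{1+\varrho}{\sum_j|\varrho_{z_j}|^2}\Big),\qquad\omega_0=\omega_e+\ddc(k\varrho^2).
\]
Then $k=O(\epsilon)$ in $C^2$, so $\omega_0$ is K\"ahler. On $\partial U$ we have $\omega_0=\omega_e+2k\,i\partial\varrho\wedge\bar\partial\varrho$, and hence $|d\varrho|_{g_0}=\sqrt2(1-\epsilon Q)$.

Let $\mathsf d$ be the signed $g_0$-distance to $\partial U$. Near $\partial U$ we can write $\varrho=\sqrt2(1-\epsilon Q)\mathsf d+j\,\mathsf d^2$ with $j$ smooth, and we extend $j$ to $B_2$. For small $t$ the parallel domain is then $U_t=\{\varrho_t<0\}$, where
\[
\varrho_t=\varrho-tj_t,\qquad j_t=\sqrt2(1-\epsilon Q)+tj .
\]
For $\lambda$ near $1$, the function
\[
w_{t,\lambda}=-\lambda\varrho_t-k(\varrho^2-t^2j_t^2)=-\varrho_t\big(\lambda+k(\varrho+tj_t)\big)
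\]
is positive in $U_t$ and zero on its boundary. With $b=\sqrt2\,\epsilon$, the matrix of $\omega_{w_{t,\lambda}}$ relative to $\omega_e$ is
\begin{equation}\label{eq:diag}
\operatorname{diag}\big(1-\lambda(1+bt),\ 1-\lambda(1-bt),\ 1-\lambda(1-\epsilon),\dots,1-\lambda(1-\epsilon)\big)+O(t^2).
\end{equation}
Put $\lambda_t=1/(1+b|t|)$. For large $C$, the comparison above gives
\[
w_{t,\lambda_t-Ct^2}\le u_t\le w_{t,\lambda_t+Ct^2}.
\]

Define $\mathcal E(t,\lambda)=V^{-1}\int_0^1\int_{U_t}w\,\omega_{\mu w}^n\,d\mu$, with $w=w_{t,\lambda}$. This is a smooth function of $(t,\lambda)$. Applying \eqref{eq:green} on the fixed domain $U_t$, with $\lambda$ as the parameter, gives $\partial_\lambda\mathcal E=V^{-1}\int_{U_t}(-\varrho_t)\,\omega_w^n$. For $\lambda=1+x$ with $x=O(t)$, \eqref{eq:diag} gives
\[
\omega_w^n=\big(\epsilon^{n-2}(x^2-b^2t^2)+O(|t|^3)\big)\,\omega_e^n .
\]
In particular $\omega_w^n=O(t^2)$ and $\partial_\lambda\mathcal E=O(t^2)$ in this range. Apply the second inequality of \eqref{eq:Eprop} to $u_t$ and the zero extension of $w_{t,\lambda_t-Ct^2}$, whose difference is $O(t^2)$ and vanishes outside $U_t$. With the monotonicity of $E$, this yields
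\[
e(t)=\mathcal E(t,\lambda_t-Ct^2)+O(t^4)=\mathcal E(t,\lambda_t)+O(t^4).
\]
Thus $e(t)=\mathcal E_\pm(t)+O(t^4)$ for $\pm t\ge0$, where $\mathcal E_\pm(t)=\mathcal E(t,1/(1\pm bt))$ are smooth. Since $\int_{bt}^{-bt}(x^2-b^2t^2)\,dx=\frac43b^3t^3$,
\[
\mathcal E_+(t)-\mathcal E_-(t)=2ct^3+O(t^4),\qquad c=\frac{2b^3\epsilon^{n-2}}{3V}\int_U(-\varrho)\,\omega_e^n>0 .
\]
Theorem~\ref{thm:sharp} follows, with $e_*=\frac12(\mathcal E_++\mathcal E_-)$.\qed

\appendix
\section{Proof of the second order estimate}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We keep the notation of \S\ref{sec:linear} and \S\ref{sec:hessian}. We use the maximum principle in the following form. Let $\mathcal B$ be a field of positive definite quadratic forms. Suppose that $W/\mathcal B$ has a local maximum $K>0$ at $(x_0,\xi_0)$, where $x_0\in U$ and $\xi_0\neq0$. Then every local section $\xi$ with $\xi(x_0)=\xi_0$ satisfies
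\begin{equation}\label{eq:MP}
K\,L[\mathcal B(\xi)]\ge L[W(\xi)]\quad\text{at }x_0 .
\end{equation}
We are free to choose the section.

\medskip
\noindent\textbf{Step 1. Admissible sections.}
Use normal coordinates centred at $x_0$, and write $\xi_0=(\eta_0,\tau)$. Given a complex linear map $P$ and a real covector $\gamma$, put
\begin{equation}\label{eq:section}
\xi(z)=\big(\eta_0+Pz+\tfrac12|z|^2Y,\ \tau\big),\qquad Y=\sum_k\gamma(\ee_k)\,\ee_k .
\end{equation}
At $x_0$ we have $D\xi=P$, $L\xi=Y$ and $|Y|\le|\gamma|_L$. Hence
\begin{equation}\label{eq:norm}
\big|d_x|\xi|^2\big|\le2|\xi_0||P|,\qquad\big|L|\xi|^2\big|\le C\big(|\xi_0|^2+|P|^2+|\xi_0||Y|\big).
\end{equation}
With $\Theta=|\xi_0|+|P|+|\gamma|$, we claim that
\begin{equation}\label{eq:LW}
L[W(\xi)]\ge-C\Theta^2\quad\text{at }x_0 .
\end{equation}
In coordinates,
\[
W(\xi)=D^2u(\xi,\xi)-du(Z)+G|\xi|^2,\qquad Z=\Gamma(\xi,\xi)+\nabla^2r(\xi,\xi)N,
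\]
where $\Gamma$ denotes the Christoffel symbols. We treat the three terms in turn.

The quadratic part of the section contributes $2D^2u(Y,\xi_0)=2\sum_kD^2u(\ee_k,\gamma(\ee_k)\xi_0)$ to $L(D^2u(\xi,\xi))$. So Lemma~\ref{lem:diff} and \eqref{eq:G} give
\[
L(D^2u(\xi,\xi))\ge-C\Theta^2-C|\xi_0|\Theta\,\cG .
\]
The field $Z$ is quadratic in $\xi$, with coefficients bounded in $C^2$. Thus $|DZ|\le C|\xi_0|\Theta$ and $|Z|+|LZ|\le C\Theta^2$. By \eqref{eq:LZ} and \eqref{eq:G},
\[
|L(du(Z))|\le C\Theta^2+C|\xi_0|\Theta\,\cG .
\]
Finally $G\le C$ and $|d_xG|_L\le C\cG$, so \eqref{eq:G} and \eqref{eq:norm} give
\[
L(G|\xi|^2)\ge|\xi_0|^2\cG^2-C|\xi_0|\Theta\,\cG-C\Theta^2 .
\]
Adding these and completing the square in $|\xi_0|\cG$ proves \eqref{eq:LW}.

\medskip
\noindent\textbf{Step 2. The interior estimate.}
Estimates of this type are due to Chu, Tosatti and Weinkove \cite{CTW}. We give a direct proof that includes the $t$-direction. Put
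\[
\mathcal B_0(\xi)=e^{K_1u}|\eta|^2+(1+u)\tau^2 .
\]
Let $l$ be the complex linear function with $2\operatorname{Re}l=-K_1\,d_xu(x_0)$. Use the section $\xi=((1+l(z))\eta_0,\tau)$, which has the form \eqref{eq:section} with $\gamma=0$. If $\eta_0\ne0$, then
\[
\log\big(e^{K_1u}|\eta|^2\big)=K_1u+\log|1+l|^2+\log|\eta_0|^2_{g_0(z)}.
\]
This function has zero gradient at $x_0$, and its middle term is pluriharmonic. By \eqref{eq:Lu}, $L$ of it is at most $-K_1/2+C$. Fix $K_1$ so that this bound is at most $-1$. Then $L[\mathcal B_0(\xi)]\le-\frac12|\xi_0|^2$, and this also holds if $\eta_0=0$.

Since $\Theta\le C|\xi_0|$, inequalities \eqref{eq:MP} and \eqref{eq:LW} bound any positive maximum of $W/\mathcal B_0$ over $\{r\ge a\}$ that is attained in $\{r>a\}$. As $\mathcal B_0$ is comparable to $|\xi|^2$, this proves (a), with a constant independent of $a$.

\medskip
\noindent\textbf{Step 3. Transport of the normal component.}
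Let $0<\beta\le R\le\min(s_0,1)$, where $R$ will be fixed in Step~4. On $\{0<r\le R\}$ put
\[
\phi(r)=\log(1+r/\beta),\qquad\sigma=r+\beta,\qquad p=\frac{dr(\xi)}{\phi(r)},\qquad\hat p=\frac p\sigma,\qquad b^2=|d_xu|_L^2+|d_xr|_L^2 .
\]
Given $(x_0,\xi_0)$, apply Lemma~\ref{lem:linear}(a) with $\ell=dr$. In \eqref{eq:section} choose
\[
P=\tfrac12\hat p\,\mathrm{Id}+P_{\gamma_1},\qquad\gamma_1=\tfrac12\hat p\,d_xr-D^2r(\cdot,\xi_0),\qquad\gamma=-\frac{\hat p}\sigma\,d_xr ,
\]
with all quantities evaluated at $(x_0,\xi_0)$. Then
\begin{equation}\label{eq:sizes}
|P|\le C(|\xi_0|+|\hat p|),\qquad|P_{\gamma_1}|_L\le C(|\xi_0|+b|\hat p|),\qquad|\gamma|\le\frac{C|\hat p|}\sigma,\qquad|Y|\le\frac{b|\hat p|}\sigma .
\end{equation}
Along this section, at $x_0$,
\begin{align*}
d_x\big(dr(\xi)\big)&=D^2r(\cdot,\xi_0)+dr\circ P=\hat p\,d_xr=p\,d_x\phi(r),\\
L\big(dr(\xi)\big)&=2\sum_kD^2r(\ee_k,P\ee_k)+dr(Y)+O(|\xi_0|)\\
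&=\hat p\,Lr-\frac{\hat p}\sigma|d_xr|_L^2+O(|\xi_0|+b|\hat p|)\\
&=p\,L\phi(r)+O(|\xi_0|+b|\hat p|).
\end{align*}
Compare these with the product rule for $dr(\xi)=p\,\phi(r)$. The terms containing $Lr$ cancel, and we obtain
\begin{equation}\label{eq:p}
d_xp=0,\qquad\phi(r)\,|Lp|\le C(|\xi_0|+b|\hat p|)\qquad\text{at }x_0 .
\end{equation}

\medskip
\noindent\textbf{Step 4. The logarithmic barrier.}
For $0<\varepsilon\le\beta$ put
\[
\mathcal B(\xi)=\psi|\xi|^2+K_3\,w\,p^2,\qquad\psi=u-K_2u^2+\varepsilon,\qquad w=\phi(u)+c_1\phi(r).
\]
We choose $c_1$, $K_2$, $K_3$ and $R$ in this order, independently of $\beta$ and $\varepsilon$. Note that $\sigma\le2R$.

Since $u\le Cr$, we have $u+\beta\le C\sigma$ and $c_1\phi(r)\le w\le C\phi(r)$. By \eqref{eq:Lu} and $|Lr|\le C$, a small $c_1$ gives
\[
Lw=\frac{Lu}{u+\beta}-\frac{|d_xu|_L^2}{(u+\beta)^2}+c_1\Big(\frac{Lr}\sigma-\frac{|d_xr|_L^2}{\sigma^2}\Big)\le-c_2\,\frac{\sigma+b^2}{\sigma^2}
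\]
for some $c_2>0$. Together with \eqref{eq:p}, this yields
\begin{align}
L(wp^2)=p^2Lw+2wp\,Lp&\le-c_2(\sigma+b^2)\hat p^2+C\sigma|\hat p|(|\xi_0|+b|\hat p|)\notag\\
&\le-c_2(\sigma+b^2)\hat p^2+C\sqrt\sigma\,\big(|\xi_0|^2+(\sigma+b^2)\hat p^2\big).\label{eq:wp}
\end{align}

We shall take $R$ so small that $K_2u\le\frac14$ on $\{r\le R\}$. Then
\[
\tfrac34u+\varepsilon\le\psi\le C\sigma,\qquad|d_x\psi|_L\le|d_xu|_L,\qquad L\psi\le-\tfrac14-2K_2|d_xu|_L^2 .
\]
By \eqref{eq:norm} and \eqref{eq:sizes}, with $C$ independent of $K_2$,
\[
L(\psi|\xi|^2)\le\big(-\tfrac14-2K_2|d_xu|_L^2+C|d_xu|_L\big)|\xi_0|^2+Cb|\hat p||\xi_0|+C\sigma(|\xi_0|^2+\hat p^2).
\]
Fix $K_2$ large. For small $R$, Young's inequality gives
\begin{equation}\label{eq:psi}
L(\psi|\xi|^2)\le-\tfrac18|\xi_0|^2+C_2(\sigma+b^2)\hat p^2 .
\end{equation}
Fix $K_3$ with $c_2K_3\ge C_2+2$. Then fix $R$ so small that, in addition, the coefficient $C\sqrt\sigma$ in \eqref{eq:wp} is at most $1/(16K_3)$. Adding \eqref{eq:psi} to $K_3$ times \eqref{eq:wp}, we obtain
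\begin{equation}\label{eq:LB}
L[\mathcal B(\xi)]\le-\tfrac1{16}\big(|\xi_0|^2+\sigma\hat p^2\big)\quad\text{at }x_0 .
\end{equation}

\medskip
\noindent\textbf{Step 5. The collar estimate.}
Consider $W/\mathcal B$ on $\{0<r\le R\}$, and let $M_R=\sup_{\{r=R\}}M$. There are three cases for its supremum.

At an interior positive maximum $K$, use the section of Step~3. By \eqref{eq:sizes} and $\sigma\ge\beta$,
\[
\Theta^2\le C\beta^{-3}\big(|\xi_0|^2+\sigma\hat p^2\big).
\]
So \eqref{eq:MP}, \eqref{eq:LW} and \eqref{eq:LB} give $K\le C\beta^{-3}$.

On $\{r=R\}$ we have $\mathcal B\ge cR|\xi|^2$, because $u\ge cr$. Hence $W/\mathcal B\le CM_R$ there.

Near $\partial U$, \eqref{eq:Wbdry} and the smoothness of $u$ give $|W|\le C_u(r|\xi|^2+\phi(r)|p||\xi|)$, where $C_u$ may depend on the particular solution. Since $\mathcal B\ge\varepsilon|\xi|^2+c\,\phi(r)p^2$, the quotient $W/\mathcal B$ tends to $0$ uniformly as $r\downarrow0$. The constant $C_u$ plays no further role.

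Thus $W\le C(\beta^{-3}+M_R)\mathcal B$. Letting $\varepsilon\downarrow0$, we obtain
\begin{equation}\label{eq:collar}
W(\xi)\le C\big(\beta^{-3}+M_R\big)\Big(r|\xi|^2+\frac{dr(\xi)^2}{\log(1+r/\beta)}\Big)\qquad(0<r\le R),
\end{equation}
with $C$ independent of $\beta$.

\medskip
\noindent\textbf{Step 6. Absorption.}
For $0<a\le R$, part (a) and \eqref{eq:collar} give
\[
M_R\le\sup_{\{r\ge a\}}M\le C_3+C_3\big(\beta^{-3}+M_R\big)\Big(a+\frac1{\log(1+a/\beta)}\Big),
\]
where $C_3$ is independent of $a$ and $\beta$. Choose $a$ with $C_3a\le\frac14$. Then choose $\beta$ with $\log(1+a/\beta)\ge4C_3$. Since $M_R$ is finite, we conclude that $M_R\le C$. Now (b) is the case $dr(\xi)=0$ of \eqref{eq:collar}.
\end{proof}

\begingroup
\footnotesize
\begin{thebibliography}{CKNS85}
\setlength{\itemsep}{0pt}

\bibitem[BB10]{BB} R.~Berman and S.~Boucksom. Growth of balls of holomorphic sections and energy at equilibrium. \emph{Invent. Math.} 181 (2010), 337--394.

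\bibitem[B{\l}o09]{Bl} Z.~B{\l}ocki. A gradient estimate in the Calabi--Yau theorem. \emph{Math. Ann.} 344 (2009), 317--327.

\bibitem[Bou12]{Bou} S.~Boucksom. Monge--Amp\`ere equations on complex manifolds with boundary. In \emph{Complex Monge--Amp\`ere Equations and Geodesics in the Space of K\"ahler Metrics}, Lecture Notes in Math. 2038, Springer, 2012.

\bibitem[CKNS85]{CKNS} L.~Caffarelli, J.~J. Kohn, L.~Nirenberg and J.~Spruck. The Dirichlet problem for nonlinear second-order elliptic equations II. \emph{Comm. Pure Appl. Math.} 38 (1985), 209--252.

\bibitem[CTW17]{CTW} J.~Chu, V.~Tosatti and B.~Weinkove. On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics. \emph{Ann. PDE} 3 (2017), Paper No.~15.

\bibitem[DP17]{DP} S.~Dinew and S.~Pli\'s. An analytic proof of the Krylov estimates for the complex Monge--Amp\`ere equation and applications. arXiv:1706.07392.

\bibitem[DS25]{DS} S.~Dinew and M.~Sroka. A priori estimates for the complex Monge--Amp\`ere equation after Krylov. arXiv:2507.21729.

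\bibitem[GL10]{GL} B.~Guan and Q.~Li. Complex Monge--Amp\`ere equations and totally real submanifolds. \emph{Adv. Math.} 225 (2010), 1185--1223.

\bibitem[HP05]{HP} A.~Henrot and M.~Pierre. \emph{Variation et optimisation de formes}. Springer, 2005.

\bibitem[ITW04]{ITW} N.~Ivochkina, N.~Trudinger and X.-J. Wang. The Dirichlet problem for degenerate Hessian equations. \emph{Comm. Partial Differential Equations} 29 (2004), 219--235.

\bibitem[Kry90]{Kr} N.~V. Krylov. Smoothness of the payoff function for a controllable diffusion process in a domain. \emph{Math. USSR-Izv.} 34 (1990), 65--95.

\bibitem[Li26]{Li} Z.~Li. A Hadamard formula for equilibrium envelopes under parallel deformation. arXiv:2607.17187.

\bibitem[Yua20]{Yuan} R.~Yuan. Regularity of fully non-linear elliptic equations on Hermitian manifolds. II. arXiv:2001.09238.

\end{thebibliography}
\endgroup

\end{document}
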